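# Independent trees in the links of determinantal hypertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $k$-dimensional determinantal hypertree on $n$ vertices can be grown from two independent hypertrees on $n-1$ vertices. This strengthens a structure theorem of Vander Werf, in which the smaller trees are only conditionally independent given the large one. Either of the two binomial processes in that theorem can be made independent of the pair of trees, and we prove that both can be if and only if $k\in\{1,n-3,n-2\}$. The independence of the trees extends to the faces of an arbitrary finite complex. We also show that a union of $m$ determinantal hypertrees has spectral gap $1-\Theta(m^{-1/2})$ even for large constant $m$. Hence a bounded number of determinantal 2-trees suffices for Kazhdan's property (T).

## 1 Introduction

A $k$-dimensional *hypertree* on $[n]$ is a $k$-complex with full $(k-1)$-skeleton and trivial reduced rational homology. Kalai [Kal83] proved that the numbers $|\tilde H_{k-1}(T)|^2$, summed over all such $T$, give $n^{\binom{n-2}{k}}$. Normalizing these weights defines a probability measure $\nu_{n,k}$, which is determinantal [Lyo03, Lyo09]. Let $\mathcal T_{n,k}$ have law $\nu_{n,k}$. Let $\mathcal Y_{n,k}$ be the Linial–Meshulam complex containing each $k$-face on $[n]$ independently with probability $1/(n+1)$.

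We identify each of these complexes with its set of top faces. For a face $\sigma$, the set $\operatorname{Proj}(\sigma,T)$ consists of the members of $T$ that do not contain $\sigma$. The set $\operatorname{Link}(\sigma,T)$ consists of the other members, with $\sigma$ removed from each. Together they determine $T$.

Vander Werf [VW22, Theorem 1] constructed a coupling in which
$$\operatorname{Proj}(n,\mathcal T_{n,k})=\mathcal T_{n-1,k}\setminus\mathcal Y_{n-1,k},\qquad \operatorname{Link}(n,\mathcal T_{n,k})=\mathcal T_{n-1,k-1}\cup\mathcal Y_{n-1,k-1}.$$
In each equation the tree and the binomial complex are independent, and the two smaller trees are conditionally independent given $\mathcal T_{n,k}$. However, both smaller trees are sampled from the large one, and they are dependent already for $n=4$ (Remark 12). So that coupling does not let one start from separately sampled smaller trees. Our main result shows that one can.

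**Theorem 1.** *Let $1\le k<n-1$.*

*(a) There is a coupling of $\mathcal T_{n,k}$ with jointly independent $\mathcal T_{n-1,k}$, $\mathcal T_{n-1,k-1}$, $\mathcal Y_{n-1,k}$ such that*
$$\operatorname{Proj}(n,\mathcal T_{n,k})=\mathcal T_{n-1,k}\setminus\mathcal Y_{n-1,k},\qquad \operatorname{Link}(n,\mathcal T_{n,k})\supseteq\mathcal T_{n-1,k-1}.$$

*(b) There is a coupling of $\mathcal T_{n,k}$ with jointly independent $\mathcal T_{n-1,k}$, $\mathcal T_{n-1,k-1}$, $\mathcal Y_{n-1,k-1}$ such that*
$$\operatorname{Proj}(n,\mathcal T_{n,k})\subseteq\mathcal T_{n-1,k},\qquad \operatorname{Link}(n,\mathcal T_{n,k})=\mathcal T_{n-1,k-1}\cup\mathcal Y_{n-1,k-1}.$$

This implies Vander Werf's theorem. Take the two couplings conditionally independent given $\mathcal T_{n,k}$, and keep $(\mathcal T_{n-1,k},\mathcal Y_{n-1,k})$ from (a) and $(\mathcal T_{n-1,k-1},\mathcal Y_{n-1,k-1})$ from (b).

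For graphs, (a) and (b) hold simultaneously. Take a uniform tree on $[n-1]$ and an independent uniform root. Cut each edge with probability $1/n$, and join $n$ to the root of each piece (compare Pitman [Pit99]). One would most like to have such a construction in every dimension. We determine exactly when it exists.

**Theorem 2.** *Let $1\le k<n-1$. A single coupling of the five complexes satisfying both (a) and (b) exists if and only if $k\in\{1,n-3,n-2\}$.*

Thus the two halves of Theorem 1 cannot be merged for any $2\le k\le n-4$.

The independence of the two trees does not rely on the symmetry of the simplex. For a finite complex $\Delta$, let $\mathcal T_k(\Delta)$ be its determinantal $k$-tree [Lyo09], the determinantal set associated with the space of $k$-coboundaries of $\Delta$. Let $\Delta-\sigma$ be the subcomplex of faces not containing $\sigma$.

**Theorem 3.** *Let $\sigma\in\Delta$ have $j$ vertices, where $1\le j\le k$. There is a coupling of $\mathcal T=\mathcal T_k(\Delta)$, $\mathcal T'=\mathcal T_k(\Delta-\sigma)$ and $\mathcal T''=\mathcal T_{k-j}(\operatorname{Link}(\sigma,\Delta))$ such that*
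$$\operatorname{Proj}(\sigma,\mathcal T)\subseteq\mathcal T',\qquad \operatorname{Link}(\sigma,\mathcal T)\supseteq\mathcal T'',$$
*and $\mathcal T''$ is independent of the pair $(\mathcal T',\operatorname{Proj}(\sigma,\mathcal T))$.*

By [VW22, Theorem 2], the link of a $j$-set $\sigma$ in $\mathcal T_{n,k}$ contains a copy of $\mathcal T_{n-j,k-j}$. Theorem 3 supplies a copy that is independent of the entire hypertree outside the star of $\sigma$.

Because its inputs are independent, Theorem 1 can be iterated.

**Corollary 4.** *Let $1\le k<n$. For $k<v\le n$, take independent copies of $\mathcal T_{v-1,k-1}$. Keep each face of the $v$th copy independently with probability $v/n$, and cone the kept faces with $v$. The union of these cones can be coupled to lie inside $\mathcal T_{n,k}$. In expectation it makes up a fraction $\frac{k}{k+1}+\frac1n$ of the $k$-faces of $\mathcal T_{n,k}$.*

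Without thinning, this is the cone construction of Linial and Peled [LP19]. Mészáros and Peled [MP26] recently coupled $\mathcal T_{n,k}$ with a product measure up to $o(n^k)$ faces. Corollary 4 gives an exact containment instead.

Our couplings rest on Lyons's stochastic domination theorem and do not provide an efficient sampler. We do not decide whether the two trees can be independent while each binomial complex is independent of its own tree only. We also do not settle Lyons's general question on disjoint-union couplings [Lyo03, Question 10.1], to which [VW22] relates its theorem.

### 1.1 Applications to random topology

Let $X$ be a pure $k$-complex on $[n]$ with full $(k-1)$-skeleton. Let $\partial_X$ be its top boundary matrix and $D_X$ the diagonal matrix of degrees of its $(k-1)$-faces. The normalized Laplacian
$$L_X=D_X^{-1/2}\partial_X\partial_X^tD_X^{-1/2}$$
has $\binom{n-1}{k-1}$ zero eigenvalues coming from coboundaries. We call the other $\binom{n-1}k$ eigenvalues *nontrivial*, and write $\lambda^{(k-1)}(X)$ for the least of them. We use two standard results.

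* **Garland's method** [Gar73; see GW16]. If the nontrivial eigenvalues of the link of every $(k-2)$-face lie in $[1-\varepsilon,1+\varepsilon]$, then those of $X$ lie in $[1-k\varepsilon,1+k\varepsilon]$.
* **Żuk's criterion** [Żuk03]. If $k=2$ and every vertex link is connected with $\lambda^{(0)}>1/2$, then $\pi_1(X)$ has property (T).

**Theorem 5.** *Fix $k\ge2$ and $s>0$. There are constants $m_0,c,C>0$ such that, for $m_0\le m\le n^{1/4}$, the union $\mathcal X$ of $m$ independent copies of $\mathcal T_{n,k}$ satisfies*
$$1-\frac C{\sqrt m}\le\lambda^{(k-1)}(\mathcal X)\le1-\frac c{\sqrt m}$$
*with probability $1-O(n^{-s})$.*

**Corollary 6.** *For each $s>0$ there is a constant $m_0$ such that the fundamental group of a union of at least $m_0$ independent copies of $\mathcal T_{n,2}$ has property (T) with probability $1-O(n^{-s})$.*

Vander Werf proved the lower bound and property (T) for $m=\lceil\delta\log n\rceil$, with $\delta>0$ fixed. For large constant $m$, Mészáros [Més24] proved coboundary expansion, which is a different notion.

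### 1.2 Outline

Section 2 expresses the measures through minors of one boundary matrix and constructs the obstruction behind Theorem 2. Section 3 proves Theorems 1–3 and Corollary 4. Section 4 proves Theorem 5 and Corollary 6.

## 2 Rooted forests: minors and pivots

### 2.1 Minors

Let $H\subseteq\mathbb R^S$ be a subspace, and let the rows of $M$ form a basis of $H$. The determinantal measure $\mathbf P^H$ gives each $B\subseteq S$ of size $\dim H$ the mass $\det M_{\bullet,B}^2/\det MM^t$. The complement of a sample from $\mathbf P^H$ has law $\mathbf P^{H^\perp}$ [Lyo03, §5].

Let $\partial_k^{[n]}$ be the boundary matrix of the simplex, with rows $\binom{[n]}k$ and columns $\binom{[n]}{k+1}$. Its row space $B_n^k$ has dimension $\binom{n-1}k$, and $\nu_{n,k}=\mathbf P^{B^k_n}$. The orthogonal projection $P_{n,k}$ onto $B^k_n$ satisfies
$$P_{n,k}=\tfrac1n\partial_k^{[n]t}\partial_k^{[n]},\qquad \operatorname{Id}-P_{n,k}=\tfrac1n\partial_{k+1}^{[n]}\partial_{k+1}^{[n]t};\tag{1}$$
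see [Més22] and [VW22, §3].

In this section and the next, put
$$N=n-1,\qquad \partial=\partial_k^{[N]},\qquad r=\tbinom{N-1}{k}.$$
For a set $R$ of faces of one dimension on $[N]$, let $\overline R$ be its complement among such faces. Write $R+g=R\cup\{g\}$. For a new vertex $w$, write $wg=g\cup\{w\}$ and $wR=\{wg:g\in R\}$.

The following formulas appear in [VW22, §3]. We include a short proof.

**Lemma 7.** *Let $R\subseteq\binom{[N]}k$ and $F\subseteq\binom{[N]}{k+1}$. The set $F\cup n\overline R$ can be a hypertree only if $|R|=|F|$, and then*
$$\nu_{n,k}(F\cup n\overline R)=n^{-r}\det\partial_{R,F}^2.\tag{2}$$
*If $|R|=|F|=r$, then*
$$\nu_{N,k}(F)\,\nu_{N,k-1}(\overline R)=N^{-r}\det\partial_{R,F}^2.\tag{3}$$

*Proof.* By (1), $\partial=\sqrt N\,VU^t$, where the $r$ columns of $U$ and of $V$ are orthonormal bases of $B_N^k$ and $(B_N^{k-1})^\perp$. Taking $r\times r$ minors gives (3).

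The rows of $\partial_k^{[n]}$ indexed by faces avoiding $n$ form the matrix $[\,\partial\ \ {\pm\operatorname{Id}}\,]$, and they are a basis of $B_n^k$. Their Gram determinant is $\det(\operatorname{Id}+\partial\partial^t)=n^r$. The columns $F\cup n\overline R$ give a square submatrix exactly when $|R|=|F|$, and its determinant is $\pm\det\partial_{R,F}$. ∎

Nonzero minors of $\partial$ correspond to the rooted forests of Bernardi and Klivans [BK16].

### 2.2 Pivots

Call $(R,F)$ *almost maximal* if $|R|=|F|=r-1$ and $\det\partial_{R,F}\ne0$. A *pivot* of such a pair consists of a $(k-1)$-face $g\notin R$ and a $k$-face $f\notin F$, with $g\subset f$, for which there are $R_1\subseteq R$ and $F_1\subseteq F$ of equal size such that:

1. every member of $R$ contained in a member of $F_1+f$ belongs to $R_1$;
2. $g$ is contained in no member of $F_1$.

We call $(R_1,F_1)$ a *witness* for the pivot $(g,f)$.

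**Lemma 8.** *Let $(g,f)$ be a pivot and put $M=\partial_{R+g,F+f}$. Then $|\det M|=|\det\partial_{R,F}|$. Moreover, let $\pi$ be a doubly stochastic matrix indexed like $M$. Suppose that $\pi(g',f')=0$ whenever deleting row $g'$ and column $f'$ from $M$ leaves a singular matrix. Then $\pi(g,f)=1$.*

*Proof.* Group the rows as $R_1,\{g\},R\setminus R_1$ and the columns as $F_1,\{f\},F\setminus F_1$. Let $b(\cdot)\in\{1,2,3\}$ be the group number. Then $M$ is block upper triangular with middle block $\pm1$, which gives the first claim.

The inverse of $M$ is also block upper triangular. By Cramer's rule, $\pi(g',f')>0$ implies $M^{-1}(f',g')\neq0$, and hence $b(f')\le b(g')$. Since $\pi$ is doubly stochastic and corresponding groups have equal sizes,
$$\sum_{g',f'}\pi(g',f')\big(b(g')-b(f')\big)=0.$$
Every term is nonnegative, so $\pi$ is block diagonal. Its middle block must be $1$. ∎

**Lemma 9.** *If $2\le k\le N-3$, some almost maximal pair has at least $N+1$ pivots.*

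*Proof.* For $(N,k)=(5,2)$ we have $r=6$. Take
$$R=\{14,13,25,23,45\},\qquad F=\{124,134,125,235,345\}.$$
The triangles of $F$ form a Möbius band. The members of $R$ that they contain are, in order,
$$\{14\},\quad\{13,14\},\quad\{25\},\quad\{23,25\},\quad\{45\}.$$
So $\partial_{R,F}$ is triangular with diagonal entries $\pm1$. The following table lists six pivots and their witnesses.

| pivots $(g,f)$ | $R_1$ | $F_1$ |
|---|---|---|
| $(24,234)$, $(34,234)$ | $23,\ 25$ | $125,\ 235$ |
| $(15,135)$, $(35,135)$ | $13,\ 14$ | $124,\ 134$ |
| $(24,245)$ | $25,\ 45$ | $125,\ 345$ |
| $(15,145)$ | $14,\ 45$ | $124,\ 345$ |

Every admissible $(N,k)$ is reached from $(5,2)$ by steps $(N,k)\to(N+1,k)$ and $(N,k)\to(N+1,k+1)$. It therefore suffices to gain a pivot at each step. Let $(R,F)$ be almost maximal with a pivot $(g_0,f_0)$, and put $w=N+1$. By Lemma 8 and (3), both $F+f_0$ and $\overline{R+g_0}$ are hypertrees on $[N]$.

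*The step to $(N+1,k)$.* Let $S=\overline{R+g_0}$, and let $Q$ be the complement of any $(k-2)$-dimensional hypertree on $[N]$. Put
$$R^+=R\cup wQ,\qquad F^+=F\cup wS.$$
Both sets have size $r-1+\binom{N-1}{k-1}=\binom Nk-1$. As $R\cap S=\emptyset$, the new submatrix is block diagonal, with blocks $\partial_{R,F}$ and $(\partial_{k-1}^{[N]})_{Q,S}$. The second block is nonsingular by (3), so $(R^+,F^+)$ is almost maximal.

Every old pivot remains a pivot with the same witness. In addition, $(g_0,wg_0)$ is a pivot with witness $(wQ,wS)$, because $R$ is disjoint from $S+g_0$ and $g_0\notin S$.

*The step to $(N+1,k+1)$.* Let $Q=\overline{F+f_0}$, and let $S$ be any $(k+1)$-dimensional hypertree on $[N]$. Put
$$R^+=wR\cup Q,\qquad F^+=wF\cup S.$$
Both sets have size $r-1+\binom{N-1}{k+1}=\binom N{k+1}-1$. As $Q\cap F=\emptyset$, the new submatrix is block diagonal, with nonsingular blocks $\partial_{R,F}$ and $(\partial^{[N]}_{k+1})_{Q,S}$.

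An old pivot $(g,f)$ with witness $(R_1,F_1)$ gives the pivot $(wg,wf)$ with witness $(wR_1\cup Q,\ wF_1\cup S)$. In addition, $(f_0,wf_0)$ is a pivot with witness $(wR,wF)$, because $Q$ is disjoint from $F+f_0$ and $f_0\notin F$. ∎

## 3 Determinantal measure

A random set $A$ has *kernel* $P$ if $\mathbb P[B\subseteq A]=\det P_{B,B}$ for all $B$. The kernel determines the law, and a sample from $\mathbf P^H$ has the orthogonal projection onto $H$ as its kernel. Keeping each element independently with probability $p$ multiplies the kernel by $p$.

We need the following consequence of [Lyo03, Theorem 6.2] and Strassen's theorem.

**Theorem 10 (Lyons).** *If $K\subseteq H\subseteq\mathbb R^S$, then $B\sim\mathbf P^K$ and $A\sim\mathbf P^H$ can be coupled so that $B\subseteq A$.*

We obtain independence by applying this theorem after conditioning. The description of the conditional measure below is also due to Lyons [Lyo03, §6].

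**Lemma 11.** *Let $S=S_1\sqcup S_2$, let $A\sim\mathbf P^H$, and let $K$ be a subspace of $H\cap\mathbb R^{S_2}$. Any coupling of $A\cap S_1$ with a finitely valued random variable $Z$ extends to a coupling of $A$, $Z$ and $B\sim\mathbf P^K$ in which $B\subseteq A$ and $B$ is independent of $(Z,A\cap S_1)$.*

*Proof.* Fix a value $F$ of $A\cap S_1$ that has positive probability. Restriction from $H$ to $\mathbb R^F$ is onto; call its kernel $H_0$. Choose a basis of $H$ that extends a basis of $H_0$, and write the latter as the rows of $M_0$.

For $E\subseteq S_2$ of size $\dim H_0$, the minor on the columns $F\cup E$ is, up to sign, a fixed nonzero multiple of $\det(M_0)_{\bullet,E}$. At least one of these minors is nonzero. Hence, given $A\cap S_1=F$, the set $A\cap S_2$ has law $\mathbf P^{H_F}$, where $H_F$ is the restriction of $H_0$ to $S_2$.

Vectors in $K$ vanish on $S_1$, so $K\subseteq H_F$ for every $F$. Now sample $(Z,F)$ from the given coupling. Then sample $(B,E)$ from the coupling of $\mathbf P^K$ and $\mathbf P^{H_F}$ in Theorem 10, and set $A=F\cup E$. This $A$ has law $\mathbf P^H$. The conditional law of $B$ given $(Z,F)$ is always $\mathbf P^K$, which is the asserted independence. ∎

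*Proof of Theorem 3.* Order the vertices so that those of $\sigma$ come last. This changes only orientations and does not affect the measures. Let $H$ be the row space of the $k$th boundary matrix of $\Delta$. Let $S_2$ be the set of $k$-faces containing $\sigma$, and $S_1$ the set of other $k$-faces.

The rows indexed by faces containing $\sigma$ vanish on $S_1$. On $S_2$ they form the $(k-j)$th boundary matrix of the link. Their span $K$ therefore lies in $H\cap\mathbb R^{S_2}$, and $\mathbf P^K$ is the law of $\mathcal T''$, with $\sigma$ added to each face.

The restriction $H_1$ of $H$ to $S_1$ is the coboundary space of $\Delta-\sigma$. Applying Theorem 10 to $H\subseteq H_1\oplus\mathbb R^{S_2}$ gives a coupling with $\mathcal T\cap S_1\subseteq\mathcal T'$. Now apply Lemma 11 with $Z=\mathcal T'$. ∎

*Proof of Theorem 1.* For (a), let $H=B_n^k$, and take $S_1,S_2,K$ as in the previous proof with $\sigma=\{n\}$. By (1), $\operatorname{Proj}(n,\mathcal T_{n,k})$ has kernel $\frac1n\partial^t\partial=\frac NnP_{N,k}$. So it can be coupled to equal $\mathcal T_{N,k}\setminus\mathcal Y_{N,k}$, with these two complexes independent. Apply Lemma 11 with $Z=(\mathcal T_{N,k},\mathcal Y_{N,k})$.

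For (b), let $H=(B_n^k)^\perp$ be the space of $k$-cycles, so that $A$ is the complement of $\mathcal T_{n,k}$. Let $S_1$ now consist of the faces containing $n$. By (1), the complement of the link has kernel
$$\tfrac1n\partial\partial^t=\tfrac Nn(\operatorname{Id}-P_{N,k-1}).$$
So the link can be coupled to equal $\mathcal T_{N,k-1}\cup\mathcal Y_{N,k-1}$, with these two complexes independent. Apply Lemma 11 with $Z$ equal to this pair and $K=(B_N^k)^\perp$, the space of $k$-cycles on $[N]$. Then $\overline B$ has law $\nu_{N,k}$, is independent of $Z$, and contains $\operatorname{Proj}(n,\mathcal T_{n,k})$. ∎

**Remark 12.** In [VW22], each smaller tree is drawn from its own measure conditioned on the required containment. For $(n,k)=(4,1)$, these trees are a path on three vertices and a single vertex. The vertex is the middle of the path with probability $1/4$ if exactly one edge is deleted, and with probability $1/3$ otherwise. The overall probability is $29/96\neq1/3$, so the trees are dependent.

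*Proof of Corollary 4.* For $n=k+1$, both complexes are a single simplex. Given the coupling for $n-1$, sample $\mathcal T_{n-1,k-1}$ and $\mathcal Y_{n-1,k}$ independently of each other and of everything so far. Then sample $\mathcal T_{n,k}$ from its conditional law in Theorem 1(a). It contains the whole new cone. The faces of the $v$th cone, for $v<n$, now survive independently with probability $\frac v{n-1}\cdot\frac{n-1}n=\frac vn$. This completes the induction. Finally,
$$\sum_{v=k+1}^n\frac vn\binom{v-2}{k-1}=\frac kn\binom n{k+1}+\frac1n\binom{n-1}k=\Big(\frac k{k+1}+\frac1n\Big)\binom{n-1}k.\qquad∎$$

*Proof of Theorem 2.* Given a coupling satisfying (a) and (b), put
$$C=\mathcal T_{N,k},\quad Q=\overline{\mathcal T_{N,k-1}},\quad D=C\cap\mathcal Y_{N,k},\quad G=Q\cap\mathcal Y_{N,k-1}.$$
By Lemma 7, these sets have the following properties.

1. The pair $(Q,C)$ has law $N^{-r}\det\partial_{Q,C}^2$ on pairs of $r$-sets.
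2. Given $(Q,C)$, each of $G\subseteq Q$ and $D\subseteq C$ is a binomial subset with parameter $1/n$.
3. The pair $(R,F)=(Q\setminus G,C\setminus D)$ has law $n^{-r}\det\partial_{R,F}^2$ on pairs of sets of equal size.

Conversely, any quadruple with these properties gives the required coupling, once $G$ and $D$ are extended by independent coins outside $Q$ and $C$.

*Nonexistence for $2\le k\le n-4$.* Put $\kappa=\frac1n(\frac Nn)^{r-1}$ and
$$\pi_{Q,C}(g,f)=\kappa^{-1}\,\mathbb P\big[G=\{g\},\,D=\{f\}\mid Q,C\big].$$
Since $|G|=|D|$ almost surely, property 2 makes $\pi_{Q,C}$ doubly stochastic. By property 3, it vanishes wherever the complementary minor of $\partial_{Q,C}$ does.

Fix an almost maximal pair $(R,F)$ and a pivot $(g,f)$. By Lemma 8,
$$\mathbb P\big[Q=R+g,\ C=F+f,\ G=\{g\},\ D=\{f\}\big]=\kappa N^{-r}\det\partial_{R,F}^2=\frac1N\cdot n^{-r}\det\partial_{R,F}^2.$$
Different pivots give disjoint events, and each of these events produces the outcome $(R,F)$. Property 3 therefore allows at most $N$ pivots. This contradicts Lemma 9.

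*Existence for $k=1$.* Here $\det\partial_{R,F}^2$ is $1$ if $F$ is a forest with exactly one vertex of $\overline R$, its root, in each component. Otherwise it is $0$. So $(Q,C)$ is a uniform rooted tree. Choose $D$ binomially, and let $G$ consist of the endpoint farther from the root of each edge in $D$. This rule is a bijection from $C$ to $Q$, so property 2 holds.

A rooted forest with $j+1$ components arises from exactly $N^j$ rooted trees [Pit99]. Indeed, when there are $i+1$ components, there are $Ni$ ways to attach a root to a vertex of another component, and each resulting tree is built in $j!$ orders. The forest thus has probability $N^j\cdot N^{-r}\cdot n^{-j}(N/n)^{r-j}=n^{-r}$, which is property 3.

*Existence for $k=n-3$.* Label the rows and columns of $\partial$ by their complements in $[N]$, which are edges and vertices. The boundary of the face $[N]$ is a $\pm1$ vector in $\ker\partial$. Change column signs to make it the all-ones vector. Then $\partial$ is the transpose of $\partial_1^{[N]}$, up to row signs. Properties 1–3 are unaffected by sign changes and are symmetric under transposition, so the previous case applies.

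*Existence for $k=n-2$.* Now $r=1$ and $\partial$ is a single column of $N$ signs. Take $(G,D)=(Q,C)$ with probability $1/n$, and take both sets empty otherwise. Each of the $n$ outcomes has probability $1/n$, as required. ∎

## 4 Spectral estimates

Fix a $(k-2)$-face, and let $\ell=n-k+1$ be the number of vertices in its link. Let $A$ be the sum of the adjacency matrices of its links in the $m$ hypertrees, and let $D$ be the degree matrix of $A$. Put
$$q=m(k+1)/n,\qquad d=q\ell,\qquad W=A-\mathbb EA.$$
We take $n$ large, so that $q<1$ and $m\le d\le(k+1)m$. Constants $C$ depend only on $k$ and $s$, and may change from line to line.

By Theorem 3, each of the $m$ links contains a spanning tree, so $D_{uu}\ge m$ for every $u$. By (1), each link has a kernel $0\preceq P\preceq\operatorname{Id}$ with diagonal entries $(k+1)/n$. For a real diagonal matrix $c$, its moment generating function is
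$$\det\big(\operatorname{Id}+P^{1/2}(e^c-\operatorname{Id})P^{1/2}\big)\le\exp\operatorname{tr}\big(P(e^c-\operatorname{Id})\big).$$
The inequality holds because the matrix on the left is positive semidefinite. Hence, for all real $c_{uv}$,
$$\mathbb E\exp\sum_{u<v}c_{uv}A_{uv}\le\exp\Big(q\sum_{u<v}(e^{c_{uv}}-1)\Big).\tag{4}$$

**Proposition 13.** *With probability $1-O(n^{-s})$, we have $\operatorname{tr}D\le2d\ell$ and $|x^tWx|\le Cm^{-1/2}x^tDx$ for all $x$.*

We follow the Kahn–Szemerédi argument [FKS89, FO05, HKP21], as does [VW22]. The usual bound $O(d)$ on the maximum degree fails for constant $m$. We avoid it by keeping the term $x^tDx$.

Let $\Gamma=\{x\in\ell^{-1/2}\mathbb Z^\ell:|x|\le2\}$. Then $|\Gamma|\le e^{4\ell}(\sum_{z\in\mathbb Z}e^{-z^2})^\ell\le e^{5\ell}$. Given $x\in\Gamma$, call a couple $u<v$ *light* if $|x_ux_v|\le\sqrt d/\ell$, and *heavy* otherwise. Note that $\sum_{u<v}x_u^2x_v^2\le8$.

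### 4.1 Light couples

**Lemma 14.** *With probability at least $1-2e^{-\ell}$, every $x\in\Gamma$ satisfies $\big|\sum_{\rm light}x_ux_vW_{uv}\big|\le14\sqrt d$.*

*Proof.* Let $\theta=\pm\ell/\sqrt d$. Since $e^y-1-y\le y^2$ for $|y|\le1$, inequality (4) gives
$$\mathbb E\exp\Big(\theta\sum_{\rm light}x_ux_vW_{uv}\Big)\le e^{8q\theta^2}=e^{8\ell}.$$
So a fixed $x$ fails with probability at most $2e^{-6\ell}$. Take a union bound over $\Gamma$. ∎

### 4.2 Heavy couples

**Lemma 15.** *With probability $1-O(n^{-s})$, every $x\in\Gamma$ satisfies*
$$\sum_{\rm heavy}|x_ux_v|A_{uv}\le C\sqrt d+2d^{-1/2}x^tDx.$$

*Proof.* Let $e(U,V)$ be the total multiplicity of the couples with one end in $U$ and the other in $V$. Put $h(b)=b\log(e\ell/b)$. We first show that, with the stated probability,
$$\theta\,e(U,V)\le q|U||V|e^\theta+(s+2)\big(h(|U|)+h(|V|)\big)\tag{5}$$
for all nonempty $U,V$ and all $\theta>0$.

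For fixed $U,V$, it suffices to consider the $\theta$ that gives the smallest bound on $e(U,V)$. By (4) and Markov's inequality, that bound fails with probability at most $e^{-(s+2)(h(|U|)+h(|V|))}$. Since $\binom\ell b\le e^{h(b)}$ and $h(b)\ge\log\ell$, the total failure probability is at most $\ell^{-2s}$.

Assume (5) and fix $x\in\Gamma$. For $i\ge0$, put
$$V_i=\{u:2^i\le\sqrt\ell\,|x_u|<2^{i+1}\},\qquad\alpha_i=4^i|V_i|/\ell,\qquad\beta_i=\alpha_i+2^{-i}.$$
The sets $V_i$ cover the support of $x$, and $\sum\alpha_i\le4$, $\sum\beta_i\le6$. Using $y\log(e/y)\le y_0+y\log(1/y_0)$ with $y_0=8^{-i}$, we get
$$h(|V_i|)\le3\ell(i+1)4^{-i}\beta_i.\tag{6}$$

Consider heavy couples with $u\in V_i$, $v\in V_j$ and $i\ge j$. If $2^{i-j}>\sqrt d$, then $|x_ux_v|\le2x_u^2/\sqrt d$. All such couples together contribute at most $2d^{-1/2}x^tDx$.

For the remaining pairs $(i,j)$, put
$$w=2^{j-i}\sqrt d\ge1,\qquad\theta=1+\log(2^{i+j+2}/\sqrt d).$$
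The presence of a heavy couple forces $\theta\ge1$. Since $(j+1)\log4=\theta-1+\log w$ and $2^{i-j}\le\sqrt d$, we have
$$j+1\le\theta(1+\log w),\qquad i+1\le C\theta\log(ed).$$
By (5) and (6), the pair $(i,j)$ contributes at most
$$\frac{2^{i+j+2}}{\ell}e(V_i,V_j)\le C\Big(\sqrt d\,\alpha_i\alpha_j+2^{j-i}\beta_i\log(ed)+\sqrt d\,\beta_j\frac{1+\log w}w\Big).$$
The first two terms sum to $O(\sqrt d)$ over $i\ge j$. So does the third, because for fixed $j$ the values of $w$ lie in a geometric progression of ratio $2$ in $[1,\infty)$. ∎

*Proof of Proposition 13.* Taking every $c_{uv}=\log2$ in (4) shows that $\operatorname{tr}D\le2d\ell$, except with exponentially small probability. Also,
$$q\sum_{\rm heavy}|x_ux_v|\le\frac{q\ell}{\sqrt d}\sum_{u<v}x_u^2x_v^2\le8\sqrt d.$$
Together with Lemmas 14 and 15, this gives
$$|x^tWx|\le C\sqrt d+4d^{-1/2}x^tDx\qquad(x\in\Gamma).\tag{7}$$

Given any unit vector $x$, round its coordinates independently to adjacent points of $\ell^{-1/2}\mathbb Z$, preserving their means. The resulting vector $y$ lies in $\Gamma$. Since $W$ has zero diagonal, $\mathbb E\,y^tWy=x^tWx$. Moreover,
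$$\mathbb E\,y^tDy\le x^tDx+\frac{\operatorname{tr}D}{4\ell}\le x^tDx+\frac d2.$$
So (7) holds for every unit vector, with a larger $C$. Finally, use $x^tDx\ge m$ and $m\le d\le(k+1)m$. ∎

### 4.3 Link unions

*Proof of Theorem 5.* Let $A_0$ and $D_0$ be the adjacency and degree matrices of the link in $\mathcal X$, where repeated edges are counted once.

Fix an integer $t\ge2s+2$. If $D_{uu}-(D_0)_{uu}\ge t$, then some $a\le t$ couples at $u$ have total multiplicity at least $a+t$. For given couples, (4) with weights $\log(1/q)$ bounds this probability by $e^aq^{a+t}$. A union bound over $u$ and the couples gives $\ell t(edq)^t=O(n^{-s})$, since $dq=O(n^{-1/2})$.

We may therefore assume $\|A-A_0\|\le t$ and, taking $m_0\ge2t$, that $D\preceq2D_0$. Let $J$ be the all-ones matrix. Since $A_0-qJ=W-q\operatorname{Id}-(A-A_0)$, Proposition 13 gives
$$|x^t(A_0-qJ)x|\le Cm^{-1/2}x^tD_0x\qquad\text{for all }x.\tag{8}$$
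Replacing $s$ by $s+k$, we may assume (8) and $\operatorname{tr}D\le2d\ell$ in all links at once.

By (8), $D_0^{-1/2}A_0D_0^{-1/2}$ is within $Cm^{-1/2}$ in norm of a positive semidefinite matrix of rank one. By Weyl's inequalities, all its eigenvalues except the largest have absolute value at most $Cm^{-1/2}$. Garland's method then places the nontrivial eigenvalues of $L_{\mathcal X}$ in $[1-b,1+b]$, where $b=C/\sqrt m\le1$ for large $m_0$. This proves the lower bound.

For the upper bound, consider in each link the set $U=\{u:D_{uu}\le4d\}$. It has at least $\ell/2$ elements, so (8) gives $\mathbf 1_U^tA_0\mathbf 1_U\ge d\ell/8$ for large $m_0$. Each pair of $(k-1)$-faces lying in a common $k$-face corresponds to an edge in exactly one link. Thus, with $\rho=\binom{n-1}k$,
$$\operatorname{tr}(L_{\mathcal X}-\operatorname{Id})^2=\sum_{\rm links}\sum_{u,v}\frac{(A_0)_{uv}}{(D_0)_{uu}(D_0)_{vv}}\ge\binom n{k-1}\frac{\ell}{128d}\ge\frac\rho{128d}.$$

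Write the nontrivial eigenvalues as $1+y_i$. Put $\gamma=-\min_i y_i$ and $\tau=\binom{n-1}{k-1}=O(\rho/n)$. The diagonal entries of $L_{\mathcal X}$ equal $1$, so $\sum y_i=\tau$. The last display gives $\sum y_i^2\ge\rho/(128d)-\tau$. Therefore
$$0\le\sum_i(y_i+\gamma)(b-y_i)\le\gamma b\rho+3\tau-\frac\rho{128d}.$$
As $d=O(n^{1/4})$, this gives $\gamma b\ge1/(256d)$ for large $n$. Hence $\gamma\ge c/\sqrt m$. ∎

*Proof of Corollary 6.* Take $k=2$ and $m=m_0$ sufficiently large. By (8), with probability $1-O(n^{-s})$ every vertex link is connected and has $\lambda^{(0)}>1/2$, so Żuk's criterion applies. Further hypertrees add only 2-faces. This replaces the fundamental group by a quotient, and property (T) passes to quotients. ∎

## References

[BK16] O. Bernardi and C. Klivans. Directed rooted forests in higher dimension. *Electron. J. Combin.* 23 (2016).

[FKS89] J. Friedman, J. Kahn and E. Szemerédi. On the second eigenvalue of random regular graphs. *Proc. 21st STOC* (1989), 587–598.

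[FO05] U. Feige and E. Ofek. Spectral techniques applied to sparse random graphs. *Random Structures Algorithms* 27 (2005), 251–275.

[Gar73] H. Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. *Ann. of Math.* 97 (1973), 375–423.

[GW16] A. Gundert and U. Wagner. On eigenvalues of random complexes. *Israel J. Math.* 216 (2016), 545–582.

[HKP21] C. Hoffman, M. Kahle and E. Paquette. Spectral gaps of random graphs and applications. *Int. Math. Res. Not.* (2021), 8353–8404.

[Kal83] G. Kalai. Enumeration of $\mathbb Q$-acyclic simplicial complexes. *Israel J. Math.* 45 (1983), 337–351.

[LP19] N. Linial and Y. Peled. Enumeration and randomized constructions of hypertrees. *Random Structures Algorithms* 55 (2019), 677–695.

[Lyo03] R. Lyons. Determinantal probability measures. *Publ. Math. IHÉS* 98 (2003), 167–212.

[Lyo09] R. Lyons. Random complexes and $\ell^2$-Betti numbers. *J. Topol. Anal.* 1 (2009), 153–175.

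[Més22] A. Mészáros. The local weak limit of $k$-dimensional hypertrees. *Trans. Amer. Math. Soc.* 375 (2022). arXiv:2101.11504.

[Més24] A. Mészáros. Coboundary expansion for the union of determinantal hypertrees. *Random Structures Algorithms* 65 (2024), 896–914.

[MP26] A. Mészáros and Y. Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554.

[Pit99] J. Pitman. Coalescent random forests. *J. Combin. Theory Ser. A* 85 (1999), 165–193.

[VW22] A. Vander Werf. Simplex links in determinantal hypertrees. arXiv:2208.08534.

[Żuk03] A. Żuk. Property (T) and Kazhdan constants for discrete groups. *Geom. Funct. Anal.* 13 (2003), 643–670.
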